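\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Theo}{Theorem}
\newtheorem*{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Exam}{Example}[section]
\newtheorem{Rem}{Remark}[section]

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Kdim}{K.dim}
\DeclareMathOperator{\clK}{cl.K.dim}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
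\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathbf{D}^{b}}

\begin{document}

\title{Classical Krull Dimension and Minimal Injective Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the classical Krull dimension of a noetherian ring satisfying the second layer condition is at most its global dimension, and indeed at most its injective dimension when this is finite on both sides. For FBN rings, we show that the Krull dimension is bounded by the injective dimension on either side. No localizability of cliques and no Auslander condition is assumed. The same methods bound the degrees in which a tame injective can occur in a minimal injective resolution.
\end{abstract}

\maketitle

If a commutative noetherian ring $R$ has finite injective dimension $d$, then by a theorem of Bass \cite{Bass} its Krull dimension is $d$, and the injective hull of $R/P$ occurs in the minimal injective resolution of $R$ only in the degree given by the height of $P$. Equality of the two dimensions is lost for noncommutative rings, as upper triangular matrices over a field already show. Whether the inequality $$\Kdim R\leq \gldim R$$ survives is one of the test problems in the appendix to \cite{GW}. The commutative proof rests on localization and Nakayama's lemma, and in general neither is available.

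The inequality was proved for semiprime noetherian PI rings by Resco, Small and Stafford \cite{RSS}, and for all noetherian PI rings by Goodearl and Small \cite{GS}. Brown and Warfield \cite{BW} proved it for fully bounded noetherian (FBN) rings whose cliques are classically localizable, and Teo \cite{Teo} for all FBN rings; see also \cite{BHM}. With injective dimension in place of global dimension, it is known for Auslander--Gorenstein rings \cite{Lev}, and so for the injectively smooth PI rings of \cite{SZ}.

For an FBN ring, the Krull dimension equals the classical Krull dimension $\clK R$, which measures chains of prime ideals. In this form, the results on FBN rings leave two problems open. Does the inequality hold for all rings satisfying the second layer condition, the class for which Jategaonkar's theory of prime ideals is designed? And can global dimension be replaced by injective dimension, as it can for commutative rings? We answer both questions positively. We do not settle the problem for arbitrary noetherian rings, and for rings which are not FBN our main theorem concerns only the classical Krull dimension.

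Our starting point is the method of Vyas \cite{Vyas}. There, Ischebeck's identities are used to trade $\Ext^{i}_{R}(-,R)$ for $\Tor$ against a tame injective, and information is extracted by tensoring with the Goldie quotient ring of a prime factor. For rings which are not FBN, this is carried out in \cite{Vyas} under the Auslander condition, after inverting the Ore set of a localizable clique. We will see that the same identities allow one to pass to quotient categories, where no Ore set is needed.

In \textsection 1, we fix notation and state the results that we quote.

In \textsection 2, we show that under the second layer condition the functors $\Ext^{i}_{R}(-,R)$ respect the filtration of modules by the dimensions of their tame subquotients (Theorem \ref{dualpair}). This is our substitute for localizing $\Ext$.

In \textsection 3, we study the duality that a Gorenstein ring induces on a quotient of its module category. Huang and Zhao \cite{HZ} recently proved that the last term of the minimal injective resolution of a Gorenstein ring has essential socle. We prove a version of this in quotient categories, and deduce that the amplitude of the duality drops when objects of finite length are factored out.

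In \textsection 4, we obtain the bounds on dimension. The first is part of Theorem \ref{main}:

\begin{Theo}
Let $R$ be a noetherian ring which satisfies the second layer condition. If $R$ has finite injective dimension $d$ on both sides, then $\clK R\leq d$. In particular, $\clK R\leq\gldim R$ whenever the latter is finite.
\end{Theo}

For FBN rings, there is a bound at each prime, and one side is enough. Write ${}_{P}E$ for the tame indecomposable injective left module attached to a prime $P$. Theorem \ref{fbn} and Corollary \ref{fbncor} give:

\begin{Theo}
Let $R$ be an FBN ring. Then the height of a prime ideal $P$ is at most the flat dimension of ${}_{P}E$. If $R$ has finite injective dimension $d$ as a right module, or as a left module, then $\Kdim R\leq d$.
\end{Theo}

We are not aware of an earlier proof of the last statement even for PI rings.

In \textsection 5, we turn to the shape of minimal injective resolutions. Theorems \ref{shape} and \ref{shapefbn} combine to give the following, in which $E_{P}$ is the right-hand counterpart of ${}_{P}E$:

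\begin{Theo}
Let $R$ be a noetherian ring of finite right injective dimension $d$ which satisfies one of the following conditions:
\begin{itemize}
\item[a.)] $R$ satisfies the second layer condition and has finite left injective dimension.
\item[b.)] $R$ is FBN.
\end{itemize}
Let $M$ be a right module of finite flat dimension. If $E_{P}$ is a summand of the $i^{th}$ term of the minimal injective resolution of $M$, then $\clK R/P\leq d-i$.
\end{Theo}

In \textsection 6, two examples show where the hypotheses are used.

Throughout, $R$ is a left and right noetherian ring with $1$. The terms FBN and second layer condition always refer to both sides, and we use \cite{GW} as a reference for them. Modules are right modules unless we say otherwise. Every lemma has a left-hand version, which we use without comment. We write $\fd$ and $\id$ for flat and injective dimension, and $\fmod R$ and $\fmod R^{\op}$ for the categories of finitely generated right and left modules.

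\section{Some Preliminaries and Notation}

\subsection*{Quotient Categories}

A \textit{Serre subcategory} $\cS$ of $\fmod R$ is a full subcategory closed under submodules, quotients and extensions. The quotient category $\fmod R/\cS$ is abelian and has the same objects as $\fmod R$. Each subobject of $M$ in the quotient is represented by a submodule of $M$, so all objects of the quotient are noetherian. We say that $M$ is simple, or has finite length, \textit{modulo} $\cS$ if it has this property in the quotient. The modules of finite length modulo $\cS$ again form a Serre subcategory.

By \cite[Theorem 3.2]{Mi1}, the bounded derived category $\Db(\fmod R/\cS)$ is the Verdier quotient of $\Db(\fmod R)$ by the complexes whose cohomology lies in $\cS$.

\subsection*{Tame Injective Modules}

For a prime ideal $P$, let $K_{P}$ be the Goldie quotient ring of $R/P$. The uniform right ideals of $R/P$ all have the same injective hull over $R$. This is the \textit{tame} injective $E_{P}$; its left-hand counterpart is ${}_{P}E$. The submodule $\ann_{E_{P}}(P)$ is the simple $K_{P}$-module, and the annihilator of any non-zero submodule of $E_{P}$ is contained in $P$. In particular, for an ideal $I$,
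\begin{equation}\label{support}
\Hom_{R}(R/I,E_{P})\neq 0\quad\text{if and only if}\quad I\subseteq P.
\end{equation}

\begin{Lemma}\label{special}
Let $P\subsetneq Q$ be prime ideals, and let $M$ be a finitely generated module with $\Hom_{R}(M,E_{P})\neq 0$. Then:
\begin{itemize}
\item[a.)] $\Hom_{R}(M,E_{Q})\neq 0$.
\item[b.)] If $\cS$ is a Serre subcategory not containing $R/Q$, then $M$ does not have finite length modulo $\cS$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $A=R/P$. A non-zero submodule of $E_{P}$ contains a copy of a uniform right ideal $U$ of $A$, so such a $U$ is a subquotient of $M$. As $A$ is prime noetherian, it embeds in a finite direct sum of copies of $U$ (see \cite[Chapter 7]{GW}). Hence any Serre subcategory containing $M$ contains $A$, and therefore also $R/Q$. The modules killed by $\Hom_{R}(-,E_{Q})$ form a Serre subcategory which does not contain $R/Q$. This proves a.).

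For b.), it is now enough to treat $M=A$. The non-zero ideal $Q/P$ contains a regular element $c$ of $A$. Each factor $c^{n}A/c^{n+1}A$ is isomorphic to $A/cA$, which maps onto $R/Q$. So none of these factors lies in $\cS$.
\end{proof}

\subsection*{The Second Layer Condition}

We write $\dim P$ for the ordinal $\clK R/P$. Thus $P\subsetneq Q$ implies $\dim Q<\dim P$. For an integer $m\geq 0$, we have $\dim P\geq m+1$ if and only if $\dim Q\geq m$ for some prime $Q\supsetneq P$. The largest value of $\dim P$ is $\clK R$.

A non-zero $(R,R)$-bimodule $B$, finitely generated on both sides, is a \textit{bond} from a prime $Q_{1}$ to a prime $Q_{2}$ if it is a torsionfree left $R/Q_{1}$-module and a torsionfree right $R/Q_{2}$-module. The next lemma is standard (\cite[Chapter 8]{GW}).

\begin{Lemma}\label{bonds}
An $(R,R)$-bimodule which is finitely generated on both sides has a finite series of sub-bimodules whose factors are bonds.
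\end{Lemma}

\begin{proof}
By the ascending chain condition, it suffices to find a bond inside any such non-zero bimodule. Choose a non-zero sub-bimodule with maximal left annihilator, and inside it a non-zero sub-bimodule $B$ with maximal right annihilator. All non-zero sub-bimodules of $B$ have the same annihilators $Q_{1}$ and $Q_{2}$, which are therefore prime. The torsion submodule of $B$ over $R/Q_{2}$ is a sub-bimodule. It is finitely generated on the left, so a single regular element of $R/Q_{2}$ kills it, and it must be zero. The other side is symmetric.
\end{proof}

The second layer condition enters only through the following two theorems of Jategaonkar, for which see \cite[Chapters 7 and 8]{Jat} or \cite[Chapter 14]{GW}.

\begin{Theorems}\end{Theorems}
\begin{Theorem}\label{jat}
Suppose that $R$ satisfies the second layer condition.
\begin{itemize}
\item[a.)] If there is a bond from $Q_{1}$ to $Q_{2}$, then $\dim Q_{1}=\dim Q_{2}$. In particular, all primes in a clique have the same dimension.
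\item[b.)] Every finitely generated submodule of $E_{P}$, or of ${}_{P}E$, is annihilated by a product of primes from the clique of $P$.
\end{itemize}
\end{Theorem}

We also recall the following facts about an FBN ring $R$ (\cite[Chapters 9, 12 and 15]{GW}). It satisfies the second layer condition, and all of its indecomposable injective modules are tame. Every finitely generated module has a finite series whose factors are isomorphic to right ideals of prime factor rings of $R$. Finally, the Krull dimension of $R$ and of each of its factor rings, on either side, equals the classical Krull dimension.

\subsection*{The Ischebeck Identities}

The next lemma is due to Ischebeck \cite{Isch}; in this form it is contained in \cite[Lemmas 1.2 and 1.3]{Vyas}.

\begin{Lemma}\label{isch}
Let $M$ be a finitely generated module.
\begin{itemize}
\item[a.)] If $E$ is an injective left module, then $$\Tor_{i}^{R}(M,E)\cong\Hom_{R}(\Ext^{i}_{R}(M,R),E).$$
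\item[b.)] If $N$ is a module of finite flat dimension, then there is a convergent spectral sequence $$E^{2}_{p,q}=\Tor_{p}^{R}(N,\Ext^{q}_{R}(M,R))\Rightarrow\Ext^{q-p}_{R}(M,N).$$
\end{itemize}
Both are natural in $M$, and so respect the action of $R/P$ when $M=R/P$.
\end{Lemma}

By a.), every injective left module has flat dimension at most $\id R_{R}$.

\subsection*{Gorenstein Rings}

We call $R$ \textit{Gorenstein} if its left and right injective dimensions are finite. They are then equal \cite{Zaks}, and their common value is the \textit{dimension} of $R$. For such a ring, the two functors $D=\mathbf{R}\!\Hom_{R}(-,R)$ are mutually quasi-inverse dualities between $\Db(\fmod R)$ and $\Db(\fmod R^{\op})$; see \cite{Mi2}.

\section{Localizing $\Ext^{i}_{R}(M,R)$ Without Ore Sets}

In this section, $R$ satisfies the second layer condition. No homological hypothesis is made.

\begin{Definition}
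For an ordinal $\alpha$, let $\cS_{\alpha}$ be the Serre subcategory of $\fmod R$ consisting of the modules $M$ such that $\Hom_{R}(M,E_{P})=0$ whenever $\dim P\geq\alpha$. Define $\cS_{\alpha}^{\op}\subseteq\fmod R^{\op}$ in the same way, using ${}_{P}E$.
\end{Definition}

By \eqref{support}, a prime factor $R/Q$ lies in $\cS_{\alpha}$ if and only if $\dim Q<\alpha$. If $R$ is commutative, then $\cS_{\alpha}$ consists of the modules of dimension less than $\alpha$, and is obviously preserved by $\Ext^{i}_{R}(-,R)$. In general, $\cS_{\alpha}$ can contain faithful modules, so annihilators are of no help. We use the structure of tame injectives instead.

\begin{Definition}
A module is \textit{$\alpha$-layered} if it is a directed union of submodules, each of which has a finite series in which every factor is a module over $K_{Q}$ for some prime $Q$ with $\dim Q=\alpha$.
\end{Definition}

The following lemma is a form of Jategaonkar's description of the layers of a tame injective.

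\begin{Lemma}\label{layers}
Let $P$ be a prime ideal with $\dim P=\alpha$. Then $E_{P}$ and $E_{P}/\ann_{E_{P}}(P)$ are $\alpha$-layered.
\end{Lemma}

\begin{proof}
Write $E=E_{P}$ and $W=\ann_{E}(P)$. By Theorem \ref{jat}, $E$ is the directed union of the submodules $\ann_{E}(J)$, where $J$ runs over the products of primes of dimension $\alpha$ which have $P$ among their factors. Since $W$ is a $K_{P}$-module, it suffices to find a suitable series for $\ann_{E}(J)/W$. As $E$ is injective, this module is isomorphic to $\Hom_{R}(P/J,E)$, where $R$ acts through its left action on $P/J$.

By Lemma \ref{bonds} and the exactness of $\Hom_{R}(-,E)$, it has a finite series with factors $\Hom_{R}(B,E)$, where $B$ is a bond from some $Q_{1}$ to some $Q_{2}$ with $J\subseteq Q_{2}$. The prime $Q_{2}$ contains one of the factors of $J$, so $\dim Q_{2}\leq\alpha$.

Suppose that $\Hom_{R}(B,E)\neq 0$. Then $Q_{2}$ kills a non-zero submodule of $E$, so $Q_{2}\subseteq P$. Comparing dimensions gives $Q_{2}=P$, and then $\dim Q_{1}=\alpha$ by Theorem \ref{jat}. Moreover, $$\Hom_{R}(B,E)=\Hom_{R}(B,W)\cong\Hom_{K_{P}}(B\otimes_{R/P}K_{P},W).$$ A regular element of $R/Q_{1}$ acts injectively on $B$, and hence on $B\otimes_{R/P}K_{P}$. The latter has finite length over $K_{P}$, so the action is bijective. It is therefore bijective on $\Hom_{R}(B,E)$ too, which makes this a $K_{Q_{1}}$-module.
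\end{proof}

\begin{Proposition}\label{vanish}
Let $M\in\cS_{\alpha}$, and let $\beta\geq\alpha$. Then, for all $i$:
\begin{itemize}
\item[a.)] $\Ext^{i}_{R}(M,V)=0$ for every $\beta$-layered right module $V$.
\item[b.)] $\Tor_{i}^{R}(M,V)=0$ for every $\beta$-layered left module $V$.
\end{itemize}
\end{Proposition}

\begin{proof}
We prove a.) by induction on $i$, for all $V$ at once. The functor $\Ext^{i}_{R}(M,-)$ commutes with direct limits, and a $K_{Q}$-module is a direct sum of copies of $W=\ann_{E_{Q}}(Q)$. So we may take $V=W$, where $\dim Q=\beta$. For $i=0$, we have $\Hom_{R}(M,W)\subseteq\Hom_{R}(M,E_{Q})=0$. For $i>0$, the group $\Ext^{i}_{R}(M,W)$ is a quotient of $\Ext^{i-1}_{R}(M,E_{Q}/W)$, which is zero by Lemma \ref{layers} and induction.

For b.), we may likewise assume that $V$ is a left $K_{Q}$-module with $\dim Q=\beta$. Its character module $V^{+}=\Hom_{\mathbb{Z}}(V,\mathbb{Q}/\mathbb{Z})$ is a right $K_{Q}$-module. Thus $\Tor_{i}^{R}(M,V)^{+}\cong\Ext^{i}_{R}(M,V^{+})=0$ by a.).
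\end{proof}

\begin{Theorem}\label{dualpair}
Let $R$ satisfy the second layer condition. If $M\in\cS_{\alpha}$, then $\Ext^{i}_{R}(M,R)\in\cS_{\alpha}^{\op}$ for all $i$. The same holds with the sides exchanged.
\end{Theorem}

\begin{proof}
Let $\dim P\geq\alpha$. By Lemma \ref{isch}, $$\Hom_{R}(\Ext^{i}_{R}(M,R),{}_{P}E)\cong\Tor_{i}^{R}(M,{}_{P}E).$$ The right-hand side is zero by Lemma \ref{layers} and Proposition \ref{vanish}.
\end{proof}

We will also need a vanishing statement with the dimensions in the opposite order.

\begin{Corollary}\label{torsion}
Let $P$ and $Q$ be primes with $\dim Q<\dim P$. Then $\Tor_{i}^{R}(R/P,{}_{Q}E)$ is torsion as a left $R/P$-module for all $i$.
\end{Corollary}

\begin{proof}
Tensoring this module with $K_{P}$ over $R/P$ gives $\Tor_{i}^{R}(K_{P},{}_{Q}E)$, so we must show that this is zero. By Lemma \ref{layers}, it suffices to show that $\Tor_{i}^{R}(K_{P},K_{Q'})=0$ when $\dim Q'=\dim Q$. Now $$\Tor_{i}^{R}(K_{P},K_{Q'})\cong\Tor_{i}^{R}(K_{P},R/Q')\otimes_{R/Q'}K_{Q'}.$$ The left module $R/Q'$ lies in $\cS^{\op}_{\dim P}$, and the right module $K_{P}$ is $(\dim P)$-layered. The left-hand version of Proposition \ref{vanish} b.) completes the proof.
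\end{proof}

\section{Duality Modulo a Serre Subcategory}

In this section, $R$ is any Gorenstein ring, of dimension $d$.

\begin{Definition}
A \textit{dual pair} $(\cS,\cS')$ consists of Serre subcategories $\cS\subseteq\fmod R$ and $\cS'\subseteq\fmod R^{\op}$ such that every functor $\Ext^{i}_{R}(-,R)$ carries $\cS$ into $\cS'$, and $\cS'$ into $\cS$. It is \textit{proper} if $R\notin\cS$, or equivalently $R\notin\cS'$.

The \textit{amplitude} of a proper dual pair is the largest $i$ for which either $\Ext^{i}_{R}(M,R)\notin\cS'$ for some $M\in\fmod R$, or $\Ext^{i}_{R}(N,R)\notin\cS$ for some $N\in\fmod R^{\op}$.
\end{Definition}

The amplitude lies between $0$ and $d$. Fix a proper dual pair $(\cS,\cS')$ of amplitude $\delta$, and put $\cA=\fmod R/\cS$ and $\cA'=\fmod R^{\op}/\cS'$.

By induction on the number of non-zero cohomology modules, $D$ exchanges the bounded complexes with cohomology in $\cS$ and those with cohomology in $\cS'$. It therefore induces mutually quasi-inverse dualities between $\Db(\cA)$ and $\Db(\cA')$, which we still call $D$. For $M\in\cA$, the object $H^{i}(DM)$ is the image of $\Ext^{i}_{R}(M,R)$ in $\cA'$, and so it vanishes for $i>\delta$. The same holds for objects of $\cA'$. Define contravariant functors $$F=H^{\delta}D:\cA\to\cA',\qquad G=H^{\delta}D:\cA'\to\cA.$$ For a subobject $M'$ of $M$, the long exact cohomology sequence ends with
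\begin{equation}\label{rightexact}
F(M/M')\to FM\to FM'\to 0.
\end{equation}

\begin{Lemma}\label{adjoint}
There is an isomorphism $\Hom_{\cA'}(FM,N)\cong\Hom_{\cA}(GN,M)$, natural in $M\in\cA$ and $N\in\cA'$.
\end{Lemma}

\begin{proof}
If a complex $Y$ has no cohomology above degree $\delta$, then morphisms $Y\to N[-\delta]$ in the derived category correspond naturally to morphisms $H^{\delta}(Y)\to N$. Using this twice, and the duality once, we obtain
\begin{align*}
\Hom(FM,N)&\cong\Hom(DM,N[-\delta])\cong\Hom((DN)[\delta],M)\\
&\cong\Hom(DN,M[-\delta])\cong\Hom(GN,M).\qedhere
\end{align*}
\end{proof}

The next lemma takes the place of Nakayama's lemma. It uses the ascending chain condition on one side to produce a minimal subobject on the other.

\begin{Lemma}\label{socle}
Let $M$ be a non-zero object of $\cA$ such that $FM'\neq 0$ for every non-zero subobject $M'$. Then $M$ has a simple subobject.
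\end{Lemma}

\begin{proof}
For each non-zero subobject $M'$, let $L(M')$ be the kernel of the epimorphism $FM\to FM'$. Since $FM$ is noetherian, we can choose a non-zero $M_{0}\subseteq M$ with $L(M_{0})$ maximal. If $0\neq M'\subseteq M_{0}$, then $L(M')\supseteq L(M_{0})$. So these kernels are equal, and $FM_{0}\to FM'$ is an isomorphism.

Put $N=FM_{0}$, which is non-zero. Under Lemma \ref{adjoint}, the identity of $N$ corresponds to a non-zero morphism $\eta:GN\to M_{0}$. For $0\neq M'\subseteq M_{0}$, the map $\Hom(FM',N)\to\Hom(FM_{0},N)$ is bijective. By naturality, so is the map $\Hom(GN,M')\to\Hom(GN,M_{0})$, and hence $\eta$ factors through $M'$. The image of $\eta$ is thus a non-zero subobject contained in every non-zero subobject of $M_{0}$. It is therefore simple.
\end{proof}

\begin{Corollary}\label{simple}
If $FM\neq 0$ for some $M\in\cA$, then $FS\neq 0$ for some simple $S\in\cA$.
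\end{Corollary}

\begin{proof}
As $M$ is noetherian, we may replace it by a quotient and assume that $FM\neq 0$, while $F(M/M')=0$ for every non-zero subobject $M'$. By \eqref{rightexact}, $FM'\cong FM$ for every such $M'$. Lemma \ref{socle} shows that $M'$ can be taken to be simple.
\end{proof}

\begin{Rem}
For the pair $(0,0)$, Lemma \ref{socle} is essentially the theorem of Huang and Zhao \cite{HZ} mentioned in the introduction. If in addition $R$ has finite global dimension, Corollary \ref{simple} is the theorem of Bhatwadekar \cite{Bh} and Goodearl \cite{Go} that the global dimension is attained at a simple module. We need the statements for categories $\cA$ which may not have enough projectives.
\end{Rem}

\begin{Proposition}\label{drop}
Let $(\cS,\cS')$ and $(\cT,\cT')$ be proper dual pairs. Suppose that every module of finite length modulo $\cS$ lies in $\cT$, and that every left module of finite length modulo $\cS'$ lies in $\cT'$. Then the amplitude of $(\cT,\cT')$ is strictly smaller than that of $(\cS,\cS')$.
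\end{Proposition}

\begin{proof}
The hypothesis gives $\cS\subseteq\cT$ and $\cS'\subseteq\cT'$, so the amplitude cannot increase. Suppose that both pairs have amplitude $\delta$. By symmetry, we may assume that $\Ext^{\delta}_{R}(M,R)\notin\cT'$ for some $M\in\fmod R$. Corollary \ref{simple}, applied to $(\cT,\cT')$, gives a module $U$ which is simple modulo $\cT$ and satisfies $\Ext^{\delta}_{R}(U,R)\notin\cT'$. After factoring out its largest submodule in $\cT$, we may assume that no non-zero submodule of $U$ lies in $\cT$.

Every non-zero submodule $U'$ is then isomorphic to $U$ in $\fmod R/\cT$. Hence $\Ext^{\delta}_{R}(U',R)$ does not lie in $\cT'$, and so does not lie in $\cS'$. We may therefore apply Lemma \ref{socle} to $U$, this time for the pair $(\cS,\cS')$. It gives a non-zero submodule of $U$ which is simple modulo $\cS$. By hypothesis this submodule lies in $\cT$, a contradiction.
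\end{proof}

\section{Krull Dimension and Injective Dimension}

\subsection*{Rings with the Second Layer Condition}

We now combine the two previous sections.

\begin{Theorem}\label{main}
Let $R$ be a Gorenstein ring of dimension $d$ which satisfies the second layer condition. Then:
\begin{itemize}
\item[a.)] $\clK R\leq d$.
\item[b.)] For $0\leq m\leq\clK R$, the pair $(\cS_{m},\cS_{m}^{\op})$ is a proper dual pair of amplitude at most $d-m$.
\item[c.)] For every prime $P$, both $E_{P}$ and ${}_{P}E$ have flat dimension at most $d-\dim P$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $m$ be an integer with $0\leq m\leq\clK R$. By Theorem \ref{dualpair}, $(\cS_{m},\cS_{m}^{\op})$ is a dual pair. It is proper, because some prime has dimension at least $m$. Let $\delta_{m}$ be its amplitude.

Suppose that also $m+1\leq\clK R$, and let $M$ be a finitely generated module not in $\cS_{m+1}$. Then $\Hom_{R}(M,E_{P})\neq 0$ for some prime $P$ with $\dim P\geq m+1$. Choose a prime $Q\supsetneq P$ with $\dim Q\geq m$. Since $R/Q\notin\cS_{m}$, Lemma \ref{special} shows that $M$ does not have finite length modulo $\cS_{m}$. The same argument applies to left modules. Thus Proposition \ref{drop} gives $\delta_{m+1}<\delta_{m}$.

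As $\delta_{0}\leq d$, it follows that $0\leq\delta_{m}\leq d-m$ for every integer $m$ with $0\leq m\leq\clK R$. This proves a.) and b.).

For c.), put $m=\dim P$. If $i>d-m$, then $\Ext^{i}_{R}(M,R)\in\cS_{m}^{\op}$ for every finitely generated $M$. By Lemma \ref{isch}, $\Tor_{i}^{R}(M,{}_{P}E)=0$ for all such $M$, so $\fd{}_{P}E\leq d-m$. The case of $E_{P}$ is symmetric.
\end{proof}

A noetherian ring of finite global dimension is Gorenstein, of dimension equal to its global dimension. So we have:

\begin{Corollary}
Let $R$ be a noetherian ring of finite global dimension which satisfies the second layer condition. Then $\clK R\leq\gldim R$. In particular, $R$ has the descending chain condition on prime ideals.
\end{Corollary}

The second layer condition was used only to obtain dual pairs. The same argument gives a criterion for the Krull dimension of Gabriel and Rentschler.

\begin{Corollary}
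Let $R$ be a Gorenstein ring of dimension $d$. Suppose that $\Kdim\Ext^{i}_{R}(M,R)\leq\Kdim M$ for all $i$ and all finitely generated left and right modules $M$. Then $R$ has Krull dimension at most $d$ on both sides.
\end{Corollary}

\begin{proof}
For each integer $m\geq 0$, the right and the left modules of Krull dimension less than $m$ form a dual pair, which is proper when $m\leq\Kdim R$. A module of finite length modulo this pair has Krull dimension at most $m$, by the definition of Krull dimension. By Proposition \ref{drop}, the amplitudes of the proper pairs strictly decrease with $m$, so there are at most $d+1$ of them.
\end{proof}

\subsection*{FBN Rings}

Over an FBN ring, every finitely generated module is built from right ideals of prime factors. This lets us dispense with the duality of \textsection 3, and with it the assumption that $R$ is Gorenstein.

\begin{Theorem}\label{fbn}
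Let $R$ be an FBN ring, and let $P\subsetneq Q$ be prime ideals. If ${}_{Q}E$ has finite flat dimension, then $\fd{}_{P}E<\fd{}_{Q}E$. Consequently, the height of any prime $Q$ is at most $\fd{}_{Q}E$.
\end{Theorem}

\begin{proof}
Put $n=\fd{}_{Q}E$. For a finitely generated module $M$, Lemma \ref{isch} a.) and Lemma \ref{special} a.) show that
\begin{equation}\label{up}
\Tor_{i}^{R}(M,{}_{P}E)\neq 0\quad\text{implies}\quad\Tor_{i}^{R}(M,{}_{Q}E)\neq 0.
\end{equation}
Hence $\fd{}_{P}E\leq n$. Suppose that equality holds.

The functor $\Tor_{n}^{R}(-,{}_{P}E)$ is then left exact, and non-zero on some finitely generated module. As $R$ is FBN, it is non-zero on a right ideal of some prime factor ring $A=R/P_{1}$. By left exactness, it is non-zero on $A$. Lemma \ref{layers} and Proposition \ref{vanish} show that $A\notin\cS_{\dim P}$, so $$\dim P_{1}\geq\dim P>\dim Q.$$ By \eqref{up} and Corollary \ref{torsion}, $\Tor_{n}^{R}(A,{}_{Q}E)$ is a non-zero torsion left $A$-module. Choose a regular element $c\in A$ which kills one of its non-zero elements. Left multiplication by $c$ on $A$ gives an exact sequence $$\Tor_{n+1}^{R}(A/cA,{}_{Q}E)\to\Tor_{n}^{R}(A,{}_{Q}E)\xrightarrow{\ c\ }\Tor_{n}^{R}(A,{}_{Q}E).$$ So the first term is non-zero, contradicting the choice of $n$.

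The statement about heights follows by applying this along a chain of primes ending at $Q$.
\end{proof}

\begin{Corollary}\label{fbncor}
Let $R$ be an FBN ring with $\id R_{R}=d<\infty$. Then $$\fd{}_{P}E+\Kdim R/P\leq d$$ for every prime $P$. In particular, $\Kdim R\leq d$. By symmetry, the last inequality also holds if instead $\id{}_{R}R=d$.
\end{Corollary}

\begin{proof}
Every injective left module has flat dimension at most $d$. Given a chain of primes $P=P_{0}\subsetneq\dots\subsetneq P_{m}$, Theorem \ref{fbn} gives $\fd{}_{P}E+m\leq\fd{}_{P_{m}}E\leq d$. It remains to recall that $\Kdim R/P=\dim P$.
\end{proof}

\begin{Ques}
Does Theorem \ref{main} a.) remain true if the injective dimension of $R$ is assumed to be finite on one side only?
\end{Ques}

Our proof does not decide this, since Lemma \ref{adjoint} needs the duality on both sides.

\section{Minimal Injective Resolutions}

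For a module $M$, the \textit{Bass number} $\mu^{i}(P,M)$ is the multiplicity of $E_{P}$ in the $i^{th}$ term of the minimal injective resolution of $M$. It is non-zero if and only if $\Ext^{i}_{R}(R/P,M)$ is not torsion as a right $R/P$-module; see \cite[Lemma 2.5]{YZ} or \cite[Lemma 5.1]{Vyas}. The following reduction to the case $M=R$ is the argument of \cite[Lemma 4.2]{Vyas}.

\begin{Lemma}\label{reduce}
Let $P$ be a prime ideal, and suppose that $\Ext^{q}_{R}(R/P,R)$ is a torsion right $R/P$-module for all $q>n$. If $M$ has finite flat dimension, then $\mu^{i}(P,M)=0$ for all $i>n$.
\end{Lemma}

\begin{proof}
Tensor the spectral sequence of Lemma \ref{isch} b.) for $\Ext_{R}(R/P,M)$ with $K_{P}$ over $R/P$. The terms on the second page become $$\Tor_{p}^{R}(M,\Ext^{q}_{R}(R/P,R)\otimes_{R/P}K_{P}),$$ and vanish for $q>n$. Since $p\geq 0$, the abutment vanishes in all degrees $q-p>n$.
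\end{proof}

Over a Gorenstein ring, the modules of finite flat dimension are exactly those of finite injective dimension (see \cite[Proposition 1.5]{Vyas} and the remark following it).

\begin{Theorem}\label{shape}
Let $R$ be a Gorenstein ring of dimension $d$ which satisfies the second layer condition, and let $M$ be a module of finite flat dimension. If $\mu^{i}(P,M)\neq 0$, then $\dim P\leq d-i$.
\end{Theorem}

\begin{proof}
Put $m=\dim P$, which is finite by Theorem \ref{main}, and put $A=R/P$ and $n=d-m$. By Lemma \ref{reduce}, it suffices to find a regular element $c\in A$ such that $\Ext^{q}_{R}(A,R)c=0$ for all $q>n$.

Let $f:DA\to Y$ be the canonical morphism to the truncation $Y=\tau_{>n}DA$. It induces isomorphisms on cohomology in all degrees greater than $n$. By Theorem \ref{main} b.), the cohomology of $Y$ lies in $\cS_{m}^{\op}$, and so the cohomology of $DY$ lies in $\cS_{m}$. Proposition \ref{vanish} a.) now shows that there is no non-zero morphism $DY\to K_{P}$ in the derived category. In particular, the composite $$DY\xrightarrow{\ Df\ }DDA\cong A\longrightarrow K_{P}$$ is zero.

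As a right module, $K_{P}$ is the directed union of the submodules $c^{-1}A$, where $c$ runs over the regular elements of $A$. The complex $DY$ has a bounded above resolution by finitely generated projectives, so $\Hom(DY,-)$ commutes with direct limits of modules. Hence the composite $DY\to A\to c^{-1}A$ is already zero for some $c$. Left multiplication by $c$ identifies $c^{-1}A$ with $A$, and identifies the inclusion $A\to c^{-1}A$ with the map $\lambda:A\to A$ given by $\lambda(a)=ca$. Thus $\lambda\circ Df=0$.

Applying $D$ gives $f\circ D\lambda=0$. On $H^{q}(DA)=\Ext^{q}_{R}(A,R)$, the morphism $D\lambda$ induces right multiplication by $c$. So $c$ kills this module for all $q>n$.
\end{proof}

For FBN rings we can again work on one side, by following the proof of \cite[Proposition 3.2]{Vyas}.

\begin{Theorem}\label{shapefbn}
Let $R$ be an FBN ring with $\id R_{R}=d<\infty$, and let $M$ be a module of finite flat dimension. Then the $i^{th}$ term of the minimal injective resolution of $M$ is a direct sum of modules $E_{P}$ with $\Kdim R/P\leq d-i$. In particular, the $d^{th}$ term has essential socle.
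\end{Theorem}

\begin{proof}
All indecomposable injectives are tame. So by Lemma \ref{reduce}, it suffices to show that $q+\dim P\leq d$ whenever $H=\Ext^{q}_{R}(R/P,R)$ is not torsion as a right $R/P$-module.

Let $\overline{H}\neq 0$ be the quotient of $H$ by its right torsion submodule. This is a bimodule. Let $E$ be its injective hull as a left module, and let $\varphi:H\to E$ be the natural map. For a regular element $c$ of $R/P$, the image of $c\varphi$ is $\overline{H}c\neq 0$. Thus $$\Tor_{q}^{R}(R/P,E)\cong\Hom_{R}(H,E)$$ is not torsion as a left $R/P$-module. The same is then true of $\Tor_{q}^{R}(R/P,{}_{Q}E)$ for some indecomposable summand ${}_{Q}E$ of $E$. Hence $\fd{}_{Q}E\geq q$, and $\dim Q\geq\dim P$ by Corollary \ref{torsion}. Corollary \ref{fbncor}, applied to $Q$, gives $q+\dim P\leq d$.

If $\Kdim R/P=0$, then $R/P$ is simple artinian and $E_{P}$ is the injective hull of a simple module. This gives the last statement.
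\end{proof}

\section{Two Examples}

The bounds in Theorems \ref{main} and \ref{shape} are attained by commutative Gorenstein rings. We first show that Theorem \ref{shape} does not extend to the assassinators of injectives which are not tame.

\begin{Exam}
Let $R$ be the enveloping algebra of the complex Lie algebra with basis $x,y$ and bracket $[y,x]=x$. It satisfies the second layer condition and has global dimension $2$. The chain $0\subsetneq xR\subsetneq xR+yR$ shows that the zero ideal has dimension $2$.

The module $V=R/(x-1)R$ can be identified with $\mathbb{C}[y]$, on which $x$ acts by $g(y)\mapsto g(y+1)$. It is simple and faithful. Since $\Ext^{1}_{R}(V,R)\cong R/R(x-1)\neq 0$, the injective hull of $V$ is a summand of the term in degree $1$ of the minimal injective resolution of $R$. Its assassinator is $0$, which has dimension greater than $2-1$.
\end{Exam}

Next, Theorem \ref{dualpair} fails without the second layer condition, even in global dimension $1$.

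\begin{Exam}
Let $A_{1}$ be the first complex Weyl algebra, with generators $x$ and $\partial$, and let $R=\mathbb{C}+xA_{1}$. This is a hereditary noetherian domain whose only non-zero proper ideal is the idempotent ideal $Q=xA_{1}$ (see \cite[\textsection 5.5]{MR}). The functors $\Ext^{1}_{R}(-,R)$ are inverse exact dualities between finitely generated torsion right and left modules. So $L=\Ext^{1}_{R}(R/Q,R)$ is a simple torsion left module, and $\Ext^{1}_{R}(L,R)\cong R/Q$. By Lemma \ref{isch} b.), $$L/QL\cong\Ext^{1}_{R}(R/Q,R/Q)\cong\Hom_{R}(Q/Q^{2},R/Q)=0.$$ Thus $L$ is not isomorphic to $R/Q$. It therefore embeds in neither of the two tame injective left modules, that is, $L\in\cS_{0}^{\op}$. However, $\Ext^{1}_{R}(L,R)\notin\cS_{0}$.
\end{Exam}

\begin{Rem}
The ring $R=\bigl(\begin{smallmatrix}S&T\\0&T\end{smallmatrix}\bigr)$ of \cite[Proposition 6.1]{Vyas}, in which $S=F[X]\subseteq T=E[X]$ for division rings $F\subseteq E$, has a module $M$ and a prime $Q$ of dimension $1$ with $\mu^{1}(Q,M)\neq 0$. It is stated there that $\gldim R=1$, which would conflict with Theorem \ref{shape}. In fact $\gldim R=2$. The upper bound is given there. For the lower bound, tensor the right ideal $\bigl(\begin{smallmatrix}XS&T\\0&0\end{smallmatrix}\bigr)$ with the factor ring $R/\bigl(\begin{smallmatrix}S&T\\0&0\end{smallmatrix}\bigr)\cong T$. The result is $T/XT$, which is not projective over $T$, so the right ideal is not projective. This ring thus attains the bound of Theorem \ref{shape}.
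\end{Rem}

\end{document}
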